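\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem*{theorem3*}{Theorem 3}
\newtheorem*{theorem4*}{Theorem 4}
\newtheorem*{theorem5*}{Theorem 5}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\coh}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A C.C.C.\ Y-Proper Forcing Which Is Not Y-C.C.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \textsf{ZFC} there is a forcing poset which is c.c.c.\ and Y-proper but not Y-c.c.
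Under \textsf{CH} there are two Y-c.c.\ posets whose product is c.c.c.\ but not Y-proper.
The countable support iteration of Cohen forcing of length $\omega$ is not Y-proper.
For quotients of the Borel sets by definable $\sigma$-ideals, Y-c.c.\ does not imply
$\sigma$-linked, and the covering property for anticliques does not imply Y-proper.
These results answer four questions of Chodounsk\'y and Zapletal, as well as their problem
about countable support iterations. On the positive side, we show that Y-c.c., Y-properness,
and the covering property for anticliques coincide for Suslin c.c.c.\ posets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\p$ be a forcing poset with Boolean completion $\B(\p)$. By a \emph{model} we mean a
countable elementary submodel of $H(\theta)$, for a large enough regular $\theta$.
Given a model $M$ containing $\p$, say that $r \in \p$ is \emph{captured over $M$} if there is a
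filter $F \in M$ on $\B(\p)$ such that
$$
\{ b \in M \cap \B(\p) : r \le b \} \subseteq F.
$$
The poset is \emph{Y-c.c.} if every condition is captured over every such $M$.
It is \emph{Y-proper} if for every such $M$, each $p \in M \cap \p$ has an $(M,\p)$-generic
extension below which all conditions are captured over $M$.
Chodounsk\'y and Zapletal \cite{CZ} extracted these notions from work of Yorioka \cite{yorioka}.
They showed that Y-c.c.\ lies between $\sigma$-centered and c.c.c., that it holds for the usual
posets specializing trees and gaps, and that Laver forcing and many side condition forcings
are Y-proper.

Two consequences account for much of the interest in Y-proper forcings
(\cite[Theorem 4.1]{CZ}). The first is the \emph{$\omega_1$-approximation property}: a subset of
the ground model in the extension whose intersection with each countable ground model set
is in the ground model is itself in the ground model. The second concerns open hypergraphs.
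If $X$ is second countable and $H \subseteq X^\omega$ is open, then $A \subseteq X$ is an
\emph{$H$-anticlique} if $A^\omega \cap H = \emptyset$. A poset \emph{covers anticliques} if for all
such $X$ and $H$, every $H$-anticlique in a generic extension is covered by a countable ground
model family of $H$-anticliques. Here $X$ keeps its ground model points, and $H$ is interpreted
as the union of the same basic open boxes. Every Y-proper poset covers anticliques.

Since all conditions in a c.c.c.\ poset are generic, Y-c.c.\ implies both c.c.c.\ and Y-proper.
Chodounsk\'y and Zapletal asked about the converse (\cite[Question 4.13]{CZ}).
Under Martin's axiom a counterexample cannot have size less than the continuum, as such
c.c.c.\ posets are $\sigma$-centered. We obtain one of size continuum from a variant of ladder
system uniformization \cite{DS} in which every ladder on every countable limit ordinal is
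available, and in which a condition may exempt finitely many ordinals.

\begin{theorem1*}
There is a forcing poset which is c.c.c.\ and Y-proper, but not Y-c.c.
\end{theorem1*}

Finite support iterations preserve Y-c.c.\ (\cite[Theorem 6.2]{CZ}). The sufficient condition for
Y-c.c.\ used for the examples in \cite{CZ} also passes to products, provided that the product is
c.c.c. This led to the question of whether every c.c.c.\ product of two Y-c.c.\ posets is Y-c.c.\
(\cite[Question 3.8]{CZ}). We divide the incompatibilities of our uniformization poset between
two factors by means of a strong coloring, an idea which goes back to Galvin \cite{galvin}.

\begin{theorem2*}
Assume \textsf{CH}. There are Y-c.c.\ posets $\q_0$ and $\q_1$ such that $\q_0 \times \q_1$ is
c.c.c.\ but not Y-proper, and hence not Y-c.c.
\end{theorem2*}

We do not know whether such a pair exists in \textsf{ZFC}. None of our other theorems needs
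an additional hypothesis.

The forcing axiom for Y-proper posets is obtained in \cite{CZ} by an iteration with side
conditions, and it is left open there whether countable support iterations preserve
Y-properness. The problem is about atomless iterands, since iterating a poset with two atoms
$\omega_1$ times just adds a Cohen subset of $\omega_1$. Preservation fails for the simplest
atomless iterand at the first limit stage.

\begin{theorem3*}
The countable support iteration of Cohen forcing of length $\omega$ is not Y-proper.
In fact, it does not cover anticliques.
\end{theorem3*}

The other two questions concern the poset $P_I$ of Borel sets positive for a suitably definable
$\sigma$-ideal $I$ on a Polish space. They ask whether $P_I$ is Y-c.c.\ only when it is
$\sigma$-centered (\cite[Question 3.7]{CZ}), and whether a proper $P_I$ which covers
anticliques in compact Polish spaces is Y-proper (\cite[Question 4.14]{CZ}).
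Both answers are negative, the second for a simple reason.

\begin{theorem4*}
There is a $\sigma$-ideal $I$ on the Cantor space, $\Delta^1_2$ in the Borel codes, such that
$P_I$ is Y-c.c.\ but not $\sigma$-linked. If $J$ is the ideal of Ramsey null sets, then $P_J$ is
proper and covers anticliques, but is not Y-proper.
\end{theorem4*}

For posets which are both definable and c.c.c., the expected equivalences do hold.

\begin{theorem5*}
A Suslin c.c.c.\ poset is Y-c.c.\ iff it is Y-proper iff it covers anticliques.
\end{theorem5*}

\bigskip

The reader should be familiar with proper forcing and, for the last two sections, with basic
descriptive set theory. Filters are proper, and conditions are identified with their images in
the Boolean completion. If a poset is defined from parameters, then a model containing the
poset contains parameters which define it, so we may assume that our models contain the given
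ones. We use the Dushnik--Miller theorem $\omega_1 \to (\omega_1,\omega)^2$ several times.

Our examples are verified with the following criterion. It is the large set argument of
\cite[Theorem 3.1]{CZ}. In Sections 3 and 4 we apply it to sets of conditions sharing a finite
invariant, as do Krueger and Stejskalov\'a \cite[Section 8]{KS}.

\begin{lemma}\label{criterion}
Let $M$ be a model containing $\p$, and let $r \in \p$. Suppose that $\R \in M$ is a family of
subsets of $\p$ such that:
\begin{enumerate}
\item[(a)] for all $R_0,\ldots,R_{k-1} \in \R$, there are $p_l \in R_l$ for $l<k$ with a common
lower bound;
\item[(b)] if $R \in M$ and $r \in R \subseteq \p$, then $R \in \R$.
\end{enumerate}
Then $r$ is captured over $M$.
\end{lemma}

\begin{proof}
By (a), $\{ \sum R : R \in \R \}$ generates a filter $F \in M$. If $r \le b \in M$, then
$R = \{ p \in \p : p \le b \}$ is in $\R$ by (b), so $b = \sum R \in F$.
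\end{proof}

\section{Ladder Functions and Types}

The posets of Theorems 1 and 2 are built from the same objects, which we study in this section.
For each limit ordinal $\delta < \omega_1$, fix a cofinal set $C_\delta \subseteq \delta$ of order
type $\omega$, and let $g_\delta : \delta \to 2$ be its characteristic function.

\begin{definition}
A \emph{ladder function} is a function $t = g_\delta \res L$, where $\delta<\omega_1$ is a limit
ordinal and $L$ is any cofinal subset of $\delta$ of order type $\omega$. We write
$\delta(t) = \delta$, and $\delta[a] = \{ \delta(t) : t \in a \}$ for a set $a$ of ladder functions.
Ladder functions $t$ and $t'$ \emph{disagree at $x$} if $x \in \dom(t) \cap \dom(t')$ and
$t(x) \ne t'(x)$. They \emph{disagree} if there is such an $x$.
\end{definition}

If $t$ and $t'$ disagree, then $\delta(t) \ne \delta(t')$. The freedom to choose $L$ is what
allows us to diagonalize against a model without any guessing principle.

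\begin{lemma}\label{diagonal}
Let $M$ be a model, let $\gamma = M \cap \omega_1$, and let $\nu < \gamma$. There is a ladder
function $t$ with $\delta(t) = \gamma$ and $\dom(t) \cap \nu = \emptyset$ which is not extended by
any $g : \omega_1 \to 2$ in $M$.
\end{lemma}

\begin{proof}
We first show that each $g : \omega_1 \to 2$ in $M$ differs from $g_\gamma$ cofinally often below
$\gamma$. Let $Z = g^{-1}\{1\}$. If $Z$ is countable, then it is bounded in $\gamma$, whereas
$C_\gamma$ is cofinal. If $Z$ is uncountable, then by elementarity, for every $\xi < \gamma$ there
is $\eta < \gamma$ such that $Z \cap (\xi,\eta)$ is infinite, whereas $C_\gamma \cap \eta$ is finite.

List these functions as $\langle g^n : n < \omega \rangle$. Choose an increasing sequence
$\langle x_n : n<\omega \rangle$ above $\nu$ and cofinal in $\gamma$ with
$g^n(x_n) \ne g_\gamma(x_n)$. Let $t = g_\gamma \res \{ x_n : n < \omega \}$.
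\end{proof}

\begin{lemma}\label{uncaptured}
Let $M$ be a model containing a poset $\q$ and a sequence $\langle b_x : x < \omega_1 \rangle$ in
$\B(\q)$. Let $t$ be as in Lemma \ref{diagonal}. Suppose that $r \in \q$, $r \le b_x$ whenever
$t(x) = 1$, and $r \le -b_x$ whenever $t(x) = 0$. Then $r$ is not captured over $M$.
\end{lemma}

\begin{proof}
Suppose that $F \in M$ witnesses otherwise. Define $g : \omega_1 \to 2$ by $g(x) = 1$ iff
$b_x \in F$. Then $g \in M$, and $g$ extends $t$ because $\dom(t) \subseteq M$.
\end{proof}

A ladder function $t$ with $\delta(t) \in M$ need not belong to $M$. However, only a finite amount
of information about it matters for amalgamation.

\begin{definition}
Let $a$ be a finite set of ladder functions and let $\nu < \omega_1$.
\begin{enumerate}
\item Let $D = \delta[a] \cap (\nu+1)$.
\item Let $X$ be the set of $x < \nu$ such that for some $t \in a$, $x \in \dom(t)$ and $\delta(t)$
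is not the least member of $D$ above $x$. This includes the case that $D$ has no member above $x$.
\item The \emph{pattern} of $t \in a$ is the pair $(|\delta[a] \cap \delta(t)|,\ t \res X)$.
\item The \emph{type} $\tp(a,\nu)$ consists of $D$, $X$, and the set of patterns of members of $a$.
\end{enumerate}
\end{definition}

The set $X$ is finite. Indeed, if $\delta(t) > \nu$, then $\dom(t) \cap \nu$ is finite. If
$\delta(t) \le \nu$, then every point which $t$ contributes to $X$ is below a member of
$D \cap \delta(t)$. So the type is a finite object built from natural numbers and ordinals at most
$\nu$. If $\nu$ is infinite and $\nu \notin \delta[a]$, then all of these ordinals are less than $\nu$.

\begin{lemma}\label{twin}
Suppose that $\tp(a,\nu) = \tp(a',\nu')$, and that $t \in a$ and $t' \in a'$ disagree at some
$x < \max\{\nu,\nu'\}$. Let $t^* \in a'$ have the same pattern as $t$. Then $t^*$ and $t'$ disagree.
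Moreover, if $\delta(t) \le \nu$, then $\delta(t^*) = \delta(t)$.
\end{lemma}

\begin{proof}
Let $D$ and $X$ come from the common type. We claim that $x \in X$. The claim is symmetric, so
assume that $x < \nu'$. If $x \notin X$, then $\delta(t')$ is the least member of $D$ above $x$.
In particular, $x < \nu$. Using $x \notin X$ again, $\delta(t)$ is also the least member of $D$
above $x$. So $\delta(t) = \delta(t')$, which is impossible.

Since $t^* \res X = t \res X$, the functions $t^*$ and $t'$ disagree at $x$. The last statement
holds because $D$ is an initial segment of both $\delta[a]$ and $\delta[a']$.
\end{proof}

\begin{lemma}\label{thin}
For $\xi < \omega_1$, let $a_\xi$ be a finite set of ladder functions and let
$e_\xi \subseteq \omega_1$ be finite. There are an uncountable $Z \subseteq \omega_1$ and a strictly
increasing sequence $\langle \nu_\xi : \xi \in Z \rangle$ of countable ordinals such that:
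\begin{enumerate}
\item $\tp(a_\xi,\nu_\xi)$ and $e_\xi \cap \nu_\xi$ do not depend on $\xi \in Z$;
\item $\delta[a_\xi] \cup e_\xi \subseteq \nu_\eta$ for all $\xi < \eta$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the sets $d_\xi = \delta[a_\xi] \cup e_\xi$ form a $\Delta$-system with root $d$.
For each countable limit ordinal $\gamma$ with $d \subseteq \gamma$, choose $\xi(\gamma)$, strictly
increasing in $\gamma$, with $d_{\xi(\gamma)} \cap (\gamma+1) = d$. Then
$\tp(a_{\xi(\gamma)},\gamma)$ and $e_{\xi(\gamma)} \cap \gamma$ involve finitely many ordinals, all
below $\gamma$. By Fodor's lemma they are constant on a stationary set $S$. After intersecting $S$
with a club, we have $d_{\xi(\gamma)} \subseteq \gamma'$ for all $\gamma < \gamma'$ in $S$.
Let $Z = \{ \xi(\gamma) : \gamma \in S \}$ and $\nu_{\xi(\gamma)} = \gamma$.
\end{proof}

\section{The First Example}

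We now prove Theorem 1. The second coordinate of a condition lists ordinals at which no ladder
function may ever be added.

\begin{definition}
Let $\p$ consist of all pairs $(a,e)$ such that:
\begin{enumerate}
\item $a$ is a finite set of ladder functions, no two of which disagree;
\item $e$ is a finite subset of $\omega_1$ disjoint from $\delta[a]$.
\end{enumerate}
Let $(a',e') \le (a,e)$ if $a \subseteq a'$ and $e \subseteq e'$.
\end{definition}

\begin{lemma}\label{amalgam}
Let $(a_l,e_l) \in \p$ for $l < k$, and let $\nu_0 < \cdots < \nu_{k-1} < \omega_1$. Suppose that
$\tp(a_l,\nu_l)$ and $e_l \cap \nu_l$ do not depend on $l$, and that
$\delta[a_l] \cup e_l \subseteq \nu_m$ whenever $l < m < k$. Then
$(\bigcup_l a_l, \bigcup_l e_l)$ is a condition.
\end{lemma}

\begin{proof}
Fix $l < m < k$. If $t \in a_l$ and $t' \in a_m$ disagree at $x$, then $x < \delta(t) < \nu_m$.
By Lemma \ref{twin}, two members of $a_m$ disagree, which is false. Next,
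$e_l \cap \delta[a_m] = \emptyset$, because $e_l \subseteq \nu_m$ and
$\delta[a_m] \cap \nu_m \subseteq \delta[a_l]$. Finally, $e_m \cap \delta[a_l] = \emptyset$,
because $\delta[a_l] \subseteq \nu_m$ and $e_m \cap \nu_m \subseteq e_l$.
\end{proof}

\begin{proposition}\label{pccc}
The poset $\p$ is c.c.c.
\end{proposition}

\begin{proof}
Combine Lemmas \ref{thin} and \ref{amalgam}.
\end{proof}

\begin{proposition}
The poset $\p$ is Y-proper.
\end{proposition}

\begin{proof}
Let $M$ be a model containing $\p$, let $\gamma = M \cap \omega_1$, and let
$(a_0,e_0) \in M \cap \p$. Then $q = (a_0,e_0 \cup \{\gamma\})$ is a condition, and it is
$(M,\p)$-generic by Proposition \ref{pccc}. Consider $r = (a,e) \le q$. Since
$\gamma \notin \delta[a]$, the pair $\sigma = (\tp(a,\gamma), e \cap \gamma)$ is in $M$.

For $R \subseteq \p$, define
$$
N(R) = \{ \nu < \omega_1 : \exists (a',e') \in R \ \ (\tp(a',\nu), e' \cap \nu) = \sigma \}.
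$$
Let $\R$ be the family of all $R$ for which $N(R)$ is uncountable. Then $\R \in M$, and we check
the hypotheses of Lemma \ref{criterion}. Given $R_0,\ldots,R_{k-1} \in \R$, we can successively
choose $\nu_l \in N(R_l)$ and witnesses $(a_l,e_l) \in R_l$ which satisfy the assumptions of
Lemma \ref{amalgam}. This gives (a). If $r \in R \in M$, then $N(R)$ is a member of $M$ containing
$\gamma$, so it is uncountable. This gives (b). Hence $r$ is captured over $M$.
\end{proof}

\begin{proposition}
The poset $\p$ is not Y-c.c.
\end{proposition}

\begin{proof}
For $x < \omega_1$, let $b_x$ be the supremum of the conditions $(\{t\},\emptyset)$ with
$t(x) = 1$. If $t(x) = 0$, then $(\{t\},\emptyset)$ is incompatible with all of these conditions, so
it is below $-b_x$. Given a model $M$ containing $\p$, take $t$ from Lemma \ref{diagonal}.
By Lemma \ref{uncaptured}, $(\{t\},\emptyset)$ is not captured over $M$.
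\end{proof}

The last three propositions prove Theorem 1.

\section{The Second Example}

The only use of \textsf{CH} in Theorem 2 is to obtain a coloring with the following property,
usually denoted $\mathrm{Pr}_0(\omega_1,\omega_1,2,\omega)$. For a finite set $u$ of ordinals, let
$u(j)$ be its $j$-th element.

\begin{definition}
A function $c : [\omega_1]^2 \to 2$ is a \emph{strong coloring} if the following holds. Suppose
that $0 < n < \omega$, $h : n \times n \to 2$, and $\langle u_\xi : \xi < \omega_1 \rangle$ is a
sequence in $[\omega_1]^n$ with $\max(u_\xi) < \min(u_\eta)$ for $\xi < \eta$. Then for some
$\xi < \eta$, $c(u_\xi(j),u_\eta(k)) = h(j,k)$ for all $j,k < n$.
\end{definition}

The next lemma is well known and is essentially due to Galvin \cite{galvin}.

\begin{lemma}
\textsf{CH} implies that there is a strong coloring.
\end{lemma}

\begin{proof}
Using \textsf{CH}, build an increasing chain of models $\langle N_\beta : \beta < \omega_1 \rangle$
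which covers $H(\omega_1)$, with $\beta \in N_\beta$, together with functions
$c_\beta : \beta \to 2$ in $N_{\beta+1}$ which are Cohen generic over $N_\beta$.
Let $c(\alpha,\beta) = c_\beta(\alpha)$ for $\alpha < \beta$.

Given $n$, $h$, and the sets $u_\xi$, choose $\eta \ge \omega$ such that
$\langle u_m : m < \omega \rangle \in N_{u_\eta(0)}$. For $k \le n$, let $Z_k$ be the set of
$m < \omega$ such that $c(u_m(j),u_\eta(l)) = h(j,l)$ for all $j < n$ and $l < k$.
For $k < n$ we have $Z_k \in N_{u_\eta(k)}$. So if $Z_k$ is infinite, then so is $Z_{k+1}$, by the
genericity of $c_{u_\eta(k)}$. Thus $Z_n \ne \emptyset$.
\end{proof}

Fix a strong coloring $c$ until the end of the section.

\begin{definition}
For $i < 2$, let $\q_i$ consist of all finite sets $a$ of ladder functions such that
$c(\delta(t),\delta(t')) = i$ whenever $t,t' \in a$ disagree. Order $\q_i$ by reverse inclusion.
\end{definition}

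\begin{proposition}
Each $\q_i$ is Y-c.c.
\end{proposition}

\begin{proof}
Let $M$ be a model containing $\q_i$, let $\gamma = M \cap \omega_1$, and let $a \in \q_i$.
Fix $\nu < \gamma$ with $\delta[a] \cap \gamma \subseteq \nu$. Then $\tau = \tp(a,\nu)$ is in $M$.
Let $\R$ be the family of all $R \subseteq \q_i$ such that for every $\xi < \omega_1$, there is
$a' \in R$ with $\tp(a',\nu) = \tau$ and $\delta[a'] \cap (\nu,\xi) = \emptyset$. Then $\R \in M$.
If $a \in R \in M$, then $a$ is a witness for every $\xi < \gamma$, so $R \in \R$ by elementarity.
It remains to prove (a) of Lemma \ref{criterion}.

Let $R_0,\ldots,R_{k-1} \in \R$. By recursion on $\xi < \omega_1$, choose $a^l_\xi \in R_l$ for
$l < k$ with $\tp(a^l_\xi,\nu) = \tau$, in such a way that
$$
u_\xi = \bigcup_{l<k} \delta[a^l_\xi] \setminus (\nu+1)
$$
lies above $u_\zeta$ for all $\zeta < \xi$. We may assume that the sets $u_\xi$ have the same size.
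Every uncountable set of indices contains $\xi < \eta$ such that $c$ has constant value $i$ on
$u_\xi \times u_\eta$. By the Dushnik--Miller theorem, there are $\xi_0 < \cdots < \xi_{k-1}$ any
two of which have this property. Write $a^l = a^l_{\xi_l}$.

We claim that $\bigcup_l a^l \in \q_i$. Suppose that $t \in a^l$ and $t' \in a^m$ disagree at $x$,
where $l \ne m$. If $\delta(t)$ and $\delta(t')$ are both above $\nu$, then
$c(\delta(t),\delta(t')) = i$ by the choice of the indices. Otherwise, by symmetry, assume that
$\delta(t) \le \nu$. Then $x < \nu$. By Lemma \ref{twin}, some $t^* \in a^m$ with
$\delta(t^*) = \delta(t)$ disagrees with $t'$. As $a^m \in \q_i$, again $c(\delta(t),\delta(t')) = i$.
\end{proof}

\begin{proposition}
The product $\q_0 \times \q_1$ is c.c.c.
\end{proposition}

\begin{proof}
Let $(a^0_\xi,a^1_\xi)$ be conditions for $\xi < \omega_1$. Apply Lemma \ref{thin} to
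$a_\xi = a^0_\xi \cup a^1_\xi$ and $e_\xi = \emptyset$ to get $Z$ and
$\langle \nu_\xi : \xi \in Z \rangle$. Patterns below are computed from $(a_\xi,\nu_\xi)$.
The sets $u_\xi = \delta[a_\xi] \setminus (\nu_\xi+1)$ have a common size $n$, and $u_\eta$ lies
above $u_\xi$ for $\xi < \eta$ in $Z$. Shrink $Z$ so that:
\begin{itemize}
\item for each $i < 2$, the set of patterns of members of $a^i_\xi$ does not depend on $\xi$;
\item for distinct $j,k < n$, the value $h(j,k) = c(u_\xi(j),u_\xi(k))$ does not depend on $\xi$.
\end{itemize}
Let $h(j,j) = 0$. Fix $\xi < \eta$ in $Z$ such that $c(u_\xi(j),u_\eta(k)) = h(j,k)$ for all
$j,k<n$. If $n = 0$, any pair will do.

We show that $a^i_\xi \cup a^i_\eta \in \q_i$ for $i < 2$. Suppose that $t \in a^i_\xi$ and
$t' \in a^i_\eta$ disagree. They do so below $\delta(t) < \nu_\eta$. Let $t^* \in a^i_\eta$ have the
same pattern as $t$. By Lemma \ref{twin}, $t^*$ and $t'$ disagree, so
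$c(\delta(t^*),\delta(t')) = i$. If $\delta(t) \le \nu_\xi$, then $\delta(t^*) = \delta(t)$ and we
have the required value. The case $\delta(t') \le \nu_\eta$ is symmetric. In the remaining case,
$\delta(t) = u_\xi(j)$ and $\delta(t') = u_\eta(k)$ for some $j,k < n$. Then
$\delta(t^*) = u_\eta(j)$, so $j \ne k$ and
$$
c(\delta(t),\delta(t')) = h(j,k) = c(\delta(t^*),\delta(t')) = i. \qedhere
$$
\end{proof}

\begin{proposition}
The product $\q_0 \times \q_1$ is not Y-proper.
\end{proposition}

\begin{proof}
If $t$ and $t'$ disagree, then $(\{t\},\{t\})$ and $(\{t'\},\{t'\})$ are incompatible, since
$c(\delta(t),\delta(t'))$ cannot equal both $0$ and $1$. Let $b_x$ be the supremum of the conditions
$(\{t\},\{t\})$ with $t(x) = 1$. Then $(\{t\},\{t\}) \le -b_x$ whenever $t(x) = 0$.

Let $M$ be a model containing the product, let $\gamma = M \cap \omega_1$, and let $(a^0,a^1)$ be
any condition. Fix $\nu < \gamma$ such that $\dom(t') \cap \gamma \subseteq \nu$ for all
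$t' \in a^0 \cup a^1$ with $\delta(t') \ne \gamma$. Take $t$ from Lemma \ref{diagonal}. It disagrees
with no member of $a^0 \cup a^1$, so $(a^0 \cup \{t\}, a^1 \cup \{t\})$ is a condition. By
Lemma \ref{uncaptured}, this extension of $(a^0,a^1)$ is not captured over $M$.
\end{proof}

This finishes the proof of Theorem 2.

\section{Countable Support Iterations}

Let $\coh = 2^{<\omega}$, and let $\langle \p_m : m \le \omega \rangle$ be the countable support
iteration of $\coh$. A condition in $\p_\omega$ is thus a sequence $q$ in which each $q(m)$ is a
$\p_m$-name for a member of $\coh$. Using check names, regard $\coh^m$ as a dense subset of $\p_m$.
Each $s \in \coh^m$ determines a clopen box $[s] \subseteq (2^\omega)^m$. Let $\dot x$ name the
sequence of generic reals, which is a point of the compact space $\Omega = (2^\omega)^\omega$.

Theorem 3 rests on the next proposition. Its proof removes one point of $Y$ at each coordinate.
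We can continue because the boxes chosen so far do not accumulate at any point of $Y$.

\begin{proposition}\label{avoid}
For every $q \in \p_\omega$ and every countable $Y \subseteq \Omega$, there are $r \le q$ and a
compact set $K \subseteq \Omega \setminus Y$ such that $r$ forces that $\dot x$ is in the
reinterpretation of $K$.
\end{proposition}

\begin{proof}
We may assume that $Y = \{ y_m : m < \omega \}$. Call $s \in \coh^m$ \emph{good} if $s \le q \res m$
and $s$ decides $q(m)$. The good members of $\coh^m$ are dense below $q \res m$. We construct
antichains $A_m \subseteq \coh^m$ of good conditions, starting with $A_0 = \{\emptyset\}$, so that:
\begin{enumerate}
\item the conditions $s \res m$ for $s \in A_{m+1}$ are pairwise incompatible, each of them extends
a member of $A_m$, and they are predense below each member of $A_m$;
\item for all $y \in Y$, some neighborhood of $y \res m$ meets $[s]$ for only finitely many
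$s \in A_m$;
\item for all $s \in A_{m+1}$, $s(m)$ is not an initial segment of $y_m(m)$.
\end{enumerate}

Suppose that $A_m$ is given, and consider $u \in A_m$. Let $t$ be the value which $u$ gives to
$q(m)$. Choose $z_u \in 2^\omega$ which extends $t$ and differs from $y(m)$ for every $y \in Y$.
Fix $n \ge |t|$ with $z_u \res n \ne y_m(m) \res n$. List the extensions of $u$ in $\coh^m$ as
$\langle u_k : k < \omega \rangle$, with repetitions allowed. At step $k$, if $u_k$ is incompatible
with $s_j \res m$ for every $s_j$ chosen earlier, choose a good
$$
s_k \le u_k{}^\frown \langle z_u \res (n+k) \rangle.
$$
This is possible because the condition on the right extends $q \res (m+1)$. Otherwise choose
nothing. Let $A_{m+1}$ consist of the conditions chosen in this way for all $u \in A_m$.

Statements (1) and (3) are clear. For (2), let $y \in Y$, and fix a neighborhood $O$ of $y \res m$
which meets $[u]$ for only finitely many $u \in A_m$. For each of these $u$ we have
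$z_u \ne y(m)$. So some neighborhood $O'$ of $y(m)$ is disjoint from $[z_u \res j]$ for all of
these $u$ and all large $j$. Then $O \times O'$ meets $[s]$ for only finitely many $s \in A_{m+1}$.

Let $r(m)$ be a $\p_m$-name which equals $s(m)$ if $s \in A_{m+1}$ and $s \res m$ is in the generic
filter, and equals $q(m)$ if there is no such $s$. By induction using (1), $r \res m$ extends
$q \res m$ and forces that the generic filter meets $A_m$. In particular, $r \le q$.

By (2) and (3), $y_m \res (m+1)$ has a clopen neighborhood $O_m$ disjoint from $[s]$ for all
$s \in A_{m+1}$. So $r$ forces that $\dot x \res (m+1) \notin O_m$. Let $K$ be the set of
$x \in \Omega$ such that $x \res (m+1) \notin O_m$ for all $m$.
\end{proof}

We now use the hypergraph of compact sets from the proof of \cite[Corollary 2.6]{CZ}.

\begin{proof}[Proof of Theorem 3]
Let $X$ be the space of non-empty compact subsets of $\Omega$ with the Vietoris topology, and let
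$H \subseteq X^\omega$ be the set of sequences with empty intersection. By compactness, $H$ is open
and the $H$-anticliques are the families with the finite intersection property. Let $\dot A$ name
the family of ground model compact sets whose reinterpretations contain $\dot x$. It is forced to
be an $H$-anticlique.

Suppose that $q$ forces that $\dot A \subseteq \bigcup_n B_n$, where
$\langle B_n : n < \omega \rangle$ is a ground model sequence of non-empty anticliques. Pick
$y_n \in \bigcap B_n$, and apply Proposition \ref{avoid} to $q$ and $\{ y_n : n < \omega \}$.
The resulting $r$ forces that $K \in \dot A$, but $K$ belongs to no $B_n$. Thus $\p_\omega$ does not
cover anticliques, and so it is not Y-proper.
\end{proof}

\section{Quotients by Definable Ideals}

For the first half of Theorem 4, we take Todor\v{c}evi\'c's poset of convergent sequences
\cite{todorcevic}, which is Y-c.c.\ by \cite[Corollary 3.6]{CZ}, and code its generic set of limits
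into one real by almost disjoint coding \cite{JS}. We treat the two steps as a single poset.

Let $W$ be the set of injective sequences $v = \langle v_n : n \le \omega \rangle$ in $2^\omega$ such
that $v_n$ converges to $v_\omega$. The \emph{terms} of $v$ are the points $v_n$ for $n < \omega$.
For a finite $a \subseteq W$, let $T(a)$ be the set of all terms of members of $a$, and let
$L(a) = \{ v_\omega : v \in a \}$. The accumulation points of $T(a)$ are exactly the points of $L(a)$.

\begin{definition}
Let $\s$ consist of all pairs $(s,a)$ such that $s : 2^{<n} \to 2$ for some $n < \omega$,
$a \subseteq W$ is finite, and $L(a) \cap T(a) = \emptyset$. Let $(s',a') \le (s,a)$ if
$s \subseteq s'$, $a \subseteq a'$, and $s'(x \res m) = 0$ whenever $x \in L(a)$ and
$x \res m \in \dom(s') \setminus \dom(s)$.
\end{definition}

\begin{lemma}\label{free}
Let $L \subseteq 2^\omega$ be finite. Suppose that $a_\xi \subseteq W$ is finite for $\xi < \omega_1$,
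and that the sets $w_\xi = L(a_\xi) \setminus L$ are pairwise disjoint. Then there is an infinite
$Z \subseteq \omega_1$ such that $w_\xi \cap T(a_\eta) = \emptyset$ for all distinct $\xi,\eta \in Z$.
\end{lemma}

\begin{proof}
Suppose not. By the Dushnik--Miller theorem, we may assume that for all $\xi < \eta$, either
$w_\xi$ meets $T(a_\eta)$ or $w_\eta$ meets $T(a_\xi)$. Since each $T(a_\xi)$ is countable, after
thinning out the first alternative always holds. We may also assume that the sets $w_\xi$ have a
common size $n$ and lie in one closed set $C$ disjoint from $L$.

Choose distinct $\xi_m$ for $m < \omega$ such that enumerations of the sets $w_{\xi_m}$ converge to
some $y \in C^n$. If $\eta$ is above every $\xi_m$, then $T(a_\eta)$ meets each of the disjoint sets
$w_{\xi_m}$, so it accumulates at a coordinate of $y$. That coordinate is in $w_\eta$. As there are
uncountably many such $\eta$, this contradicts the disjointness of the sets $w_\eta$.
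\end{proof}

\begin{proposition}
The poset $\s$ is Y-c.c.
\end{proposition}

\begin{proof}
Let $M$ be a model, let $(s,a) \in \s$, and let $L = L(a) \cap M$. Let $\R$ be the family of all
$R \subseteq \s$ such that for every countable $b$ with $L \subseteq b \subseteq 2^\omega$, there is
$a'$ with $(s,a') \in R$ and $L(a') \cap b = L$. Then $\R \in M$, and (b) of Lemma \ref{criterion}
holds by elementarity.

Given $R_0,\ldots,R_{k-1} \in \R$, recursively choose $(s,a^l_\xi) \in R_l$ for $l < k$ and
$\xi < \omega_1$ so that $L \subseteq L(a^l_\xi)$ and the sets $L(a^l_\xi) \setminus L$ are pairwise
disjoint. Apply Lemma \ref{free} to the sets $\bigcup_l a^l_\xi$, and pick distinct
$\xi_0,\ldots,\xi_{k-1} \in Z$. Let $a^* = \bigcup_l a^l_{\xi_l}$. No point of $L$ is in $T(a^*)$,
since $L \subseteq L(a^l_{\xi_l})$ for all $l$. No other point of $L(a^*)$ is in $T(a^*)$, by the
choice of $Z$. So $(s,a^*)$ is a common lower bound of the conditions $(s,a^l_{\xi_l})$.
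\end{proof}

Let $\dot z$ name the union of the first coordinates of the generic filter. It is forced to be a
point of the Cantor space of all functions from $2^{<\omega}$ to $2$.

\begin{definition}
Let $I$ be the $\sigma$-ideal generated by the Borel sets $B$ such that $\s$ forces that
$\dot z \notin B$.
\end{definition}

\begin{lemma}
The set of Borel codes for members of $I$ is $\Delta^1_2$.
\end{lemma}

\begin{proof}
This is the standard computation for Suslin c.c.c.\ forcing \cite{JuSh}. The poset $\s$ and its order
are Borel. So is compatibility, since $(s,a)$ and $(s',a')$ are compatible iff
$(s \cup s', a \cup a')$ is a condition below both. Let $N$ be a countable transitive model of a
large finite fragment of \textsf{ZFC} which contains a code for $B$. Maximal antichains of $\s$ in
$N$ are countable there, and their maximality is a $\Pi^1_1$ statement. So a generic filter on $\s$
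restricts to an $N$-generic filter. It follows that $B \in I$ iff $N$ satisfies that $B \in I$.
We may quantify over such $N$ either existentially or universally.
\end{proof}

\begin{thm}\label{quotient}
The poset $P_I$ is Y-c.c.\ and is not $\sigma$-linked.
\end{thm}

\begin{proof}
The map $B \mapsto \| \dot z \in B \|$ embeds the algebra of Borel sets modulo $I$ into $\B(\s)$.
That algebra is therefore c.c.c. Being $\sigma$-complete, it is complete, and so it equals
$\B(P_I)$. The embedding belongs to every model, and preimages of filters are filters. Hence $P_I$
is Y-c.c.

For $v \in W$, let $E_v$ be the Borel set of all $z$ which take the value $1$ finitely often along
$v_\omega$ and infinitely often along each term of $v$. The condition $(\emptyset,\{v\})$ forces that
$\dot z \in E_v$. Indeed, if $(s,a)$ extends it, then $v_n \notin L(a)$, so $s$ can be extended to take
the value $1$ at any sufficiently long initial segment of $v_n$. Thus $E_v \in P_I$. If $v'_\omega$ is
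a term of $v$, then $E_v \cap E_{v'} = \emptyset$.

Suppose that $P_I$ is the union of linked sets $F_k$ for $k < \omega$. Let
$X_k = \{ v_\omega : E_v \in F_k \}$. Each $X_k$ has only countably many isolated points, so fix
$x \in 2^\omega$ which is not an isolated point of any $X_k$. There is then $v \in W$ with
$v_\omega = x$ which has a term in every $X_k$ containing $x$. Fix $k$ with $E_v \in F_k$. Then
$x \in X_k$, so some term of $v$ equals $v'_\omega$ for some $v'$ with $E_{v'} \in F_k$. So $F_k$ has
two disjoint members, a contradiction.
\end{proof}

The second half of Theorem 4 follows from two classical facts. If $J$ is the ideal of Ramsey null
subsets of $[\omega]^\omega$, then $P_J$ is forcing equivalent to Mathias forcing, by the
Galvin--Prikry theorem \cite{GP}. And Mathias forcing is equivalent to a two-step iteration in which
$\mathcal P(\omega)/\mathrm{fin}$ adds an ultrafilter $U$ and is followed by a $\sigma$-centered
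poset (\cite{mathias}). In particular, $P_J$ is proper.

\begin{thm}\label{mathiasthm}
The poset $P_J$ covers anticliques and is not Y-proper.
\end{thm}

\begin{proof}
The first step of the iteration is $\sigma$-closed. So $U$ is new, while $U \cap a \in V$ for every
countable $a \in V$. Hence the $\omega_1$-approximation property fails, and $P_J$ is not Y-proper.

Let $X$ and $H$ be in $V$, and let $A \subseteq X$ be an $H$-anticlique in the extension. The second
step is Y-c.c.\ in $V[U]$, so $A$ is covered by a countable family of anticliques in $V[U]$.
Since $H$ is open, the closure of an anticlique is an anticlique, and we may take these sets to be
closed. A countable family of closed subsets of $X$ is coded by a real, and $V[U]$ has no new reals.
So the family is in $V$.
\end{proof}

Theorem 4 is now established.

\section{Suslin C.C.C.\ Forcings}

In this section $\p$ is a Suslin c.c.c.\ poset. That is, $\p$ is c.c.c., and $\p$, its order, and its
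incompatibility relation are analytic sets of reals or pairs of reals (\cite{JuSh}). To prove
Theorem 5, it suffices to show that if $\p$ covers anticliques, then it is Y-c.c. We first turn the
hypothesis into a statement which is absolute for forcing.

\begin{definition}
Let $\vec E = \langle E_k : k < \omega \rangle$ be a sequence of countable subsets of $\p$.
For $q \in \p$, let $\tr_{\vec E}(q)$ be the set of $k$ such that $q$ is incompatible with every
member of $E_k$. A set $Z \subseteq \omega$ is \emph{$\vec E$-centered} if each of its finite subsets
is contained in $\tr_{\vec E}(q)$ for some $q \in \p$. The poset has \emph{property $(*)$} if for
every $\vec E$, there are $\vec E$-centered sets $Z_n$ for $n < \omega$ such that each
$\tr_{\vec E}(q)$ is contained in some $Z_n$.
\end{definition}

\begin{lemma}\label{star}
If $\p$ covers anticliques, then it has property $(*)$.
\end{lemma}

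\begin{proof}
Given $\vec E$, let $H$ be the set of sequences in $\mathcal P(\omega)^\omega$ whose union is not
$\vec E$-centered. Then $H$ is open, and the union of an $H$-anticlique is $\vec E$-centered.
If $G$ is generic, then $\{ \tr_{\vec E}(q) : q \in G \}$ is an $H$-anticlique, because $G$ is
directed. By the c.c.c., one countable family of anticliques is forced by every condition to cover
this set. Let the sets $Z_n$ be the unions of these anticliques.
\end{proof}

The next proof is the usual kernel argument for covering an analytic set by closed sets; compare
\cite{solecki}.

\begin{lemma}\label{absolute}
If $\p$ has property $(*)$, then so does its reinterpretation in any generic extension.
\end{lemma}

\begin{proof}
Code the sequences $\vec E$ by reals. The relation ``$Y \subseteq \tr_{\vec E}(q)$ for some
$q \in \p$'' is analytic in $\vec E$ and $Y$. So it has the form $\exists y \ (Y,y) \in C_{\vec E}$,
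where $C_{\vec E} \subseteq \mathcal P(\omega) \times \omega^\omega$ is a section of a closed set
obtained uniformly from the codes for $\p$. Call $S \subseteq C_{\vec E}$ \emph{small} if
$\bigcup \{ Y : \exists y \ (Y,y) \in S \}$ is $\vec E$-centered. The closure of a small set is small.
Property $(*)$ holds for $\vec E$ iff $C_{\vec E}$ is a countable union of small sets.

\textbf{Claim:} Property $(*)$ fails for $\vec E$ iff there is a non-empty countable
$S \subseteq C_{\vec E}$ such that $S \cap O$ is not small for any basic open set $O$ meeting $S$.

\emph{Proof:} If $S$ is such a set, then by the Baire category theorem its closure is not a
countable union of closed small sets. Conversely, suppose that $(*)$ fails for $\vec E$. Remove from
$C_{\vec E}$ each basic open set whose intersection with $C_{\vec E}$ is a countable union of small
sets. The remainder $K$ is non-empty. If a basic open set $O$ meets $K$, then $K \cap O$ is not
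small, since otherwise $O$ would have been removed. Any countable dense subset of $K$ serves as $S$.
This proves the claim.

Being $\vec E$-centered is an analytic property. By the claim, the failure of $(*)$ is a $\Sigma^1_2$
statement about the codes for $\p$. Now apply Shoenfield's absoluteness theorem.
\end{proof}

\begin{proof}[Proof of Theorem 5]
Assume that $\p$ covers anticliques. Let $\mathcal E$ be the set of countable subsets of $\p$, and
let $\mathbb L = \mathcal E^{<\omega}$ be the poset adding an enumeration
$\langle \dot E_k : k < \omega \rangle$ of $\mathcal E$. By Lemmas \ref{star} and \ref{absolute},
there are $\mathbb L$-names $\dot Z_n$ which are forced to witness $(*)$ for this enumeration and the
reinterpretation of $\p$. For $u \in \mathbb L$ and $n < \omega$, define
$$
\mathcal E_{u,n} = \{ E \in \mathcal E : u \Vdash \forall k \ (\dot E_k = \check E \to k \in \dot Z_n) \}.
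$$
Given finitely many members of $\mathcal E_{u,n}$, the condition $u$ forces that some condition is
incompatible with all of their elements. This is an analytic statement, so it is true in $V$.
Therefore $\{ -\sum E : E \in \mathcal E_{u,n} \}$ generates a filter $F_{u,n}$ on $\B(\p)$.

Let $M$ be a model containing $\p$. We may assume that it contains the codes for $\p$ and the
sequence of names. Let $q \in \p$. The sequences $\vec E$ which are $\mathbb L$-generic over $M$ form
a dense $G_\delta$ subset of $(\mathcal E \cap M)^\omega$. Each of them gives a generic extension of
the transitive collapse of $M$, and interpretations $Z_n^{\vec E}$ of the names $\dot Z_n$. This
extension satisfies that for every $p \in \p$ there is $n$ with
$\tr_{\vec E}(p) \subseteq Z_n^{\vec E}$. The statement is $\Pi^1_1$, so it holds in $V$, and in
particular it applies to $q$. By the Baire category theorem, fix $n < \omega$ and
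$u \in \mathbb L \cap M$ such that every $u' \le u$ in $M$ is an initial segment of a generic $\vec E$
with $\tr_{\vec E}(q) \subseteq Z_n^{\vec E}$.

The filter $F_{u,n}$ is in $M$, and we show that it witnesses that $q$ is captured over $M$. Let
$q \le b \in M \cap \B(\p)$. By the c.c.c., $b = -\sum E$ for some $E \in \mathcal E \cap M$. Then
$q$ is incompatible with every member of $E$. Suppose that $E \notin \mathcal E_{u,n}$. By
elementarity, there are $u' \le u$ in $M$ and $k$ such that $u'(k) = E$ and $u'$ forces that
$k \notin \dot Z_n$. Extend $u'$ to a generic $\vec E$ with
$\tr_{\vec E}(q) \subseteq Z_n^{\vec E}$. Then $k \in \tr_{\vec E}(q) \setminus Z_n^{\vec E}$, a
contradiction. So $E \in \mathcal E_{u,n}$ and $b \in F_{u,n}$. Hence $\p$ is Y-c.c.
\end{proof}

\end{document}
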